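# Formula Lower Bounds for Parity via Dissections of the Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parity of $n$ bits has a De Morgan formula with $n^2+(n-2^k)(2^{k+1}-n)$ leaves, where $2^k\le n\le 2^{k+1}$ (Yablonskii, 1954), and every such formula has at least $n^2$ leaves (Khrapchenko, 1971). The best known lower bound adds at most $3$ to Khrapchenko's. It has therefore been unknown whether the excess over $n^2$ is bounded.

In this paper, we prove that the excess is at least $c\sqrt n\,\Delta(n)$, where $\Delta(n)$ is the distance from $n$ to the nearest power of two. This is $\Omega(n^{3/2})$ for $n=3\cdot 2^k$. It follows that the depth of parity exceeds $\lceil 2\log_2 n\rceil$ for infinitely many $n$. For formulae with short certificates, we determine the least possible excess up to a constant factor. We do not determine the exact size of parity.

## 1. Introduction

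A De Morgan formula is a binary tree with gates $\wedge,\vee$ and literals at its leaves. Its size is the number of leaves. Parity is the standard test case for this model. We write $L(n)$ and $D(n)$ for the least size and the least depth of a formula for the parity of $n$ bits.

The identity $g\oplus h=(g\wedge\bar h)\vee(\bar g\wedge h)$ gives $L(n)\le 2L(\lfloor n/2\rfloor)+2L(\lceil n/2\rceil)$. This is Yablonskii's construction [16]. Together with Khrapchenko's theorem [7], it shows that

$$n^2\ \le\ L(n)\ \le\ n^2+(n-2^k)(2^{k+1}-n)\qquad\text{for }2^k\le n\le 2^{k+1}.$$

Put $\Delta(n)=\min_k|n-2^k|$. The gap between the two bounds lies between $n\Delta(n)/4$ and $n\Delta(n)$.

### 1.1 The problems

The first problem is the size of the **excess** $L(n)-n^2$. Rychkov [11, 12] proved that it is at least $3$ for odd $n\ge5$, and at least $2$ for even $n$ other than powers of two. To our knowledge, no lower bound on the excess that grows with $n$ was known.

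The second problem concerns depth. Khrapchenko's theorem and the balanced formula give

$$\lceil 2\log_2 n\rceil\le D(n)\le 2\lceil\log_2 n\rceil .$$

These bounds differ when $2^k<n<2^{k+1/2}$, and Rychkov's improvement never changes the lower one.

The usual methods do not reach these questions. The spectral and quantum adversary refinements of Khrapchenko's method never exceed $n^2$ [8, 9], and the shrinkage theorems [3, 14] lose at least a constant factor. A better bound has to distinguish powers of two from other integers, and it has to do so even when the formula has many leaves to spare.

### 1.2 Our contribution: rigidity of nearly optimal formulae

**Theorem 1.1.** *There is a constant $c>0$ such that, for all $n$,*

$$L(n)\ \ge\ n^2+c\sqrt n\,\Delta(n).$$

In particular, the excess tends to infinity along the integers that are not powers of two.

**Corollary 1.2.** *There is a constant $c'>0$ such that, if $k$ is large and $2^{k+1/2}-c'2^{k/2}\le n\le 2^{k+1/2}$, then $D(n)=\lceil 2\log_2 n\rceil+1$.*

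Theorem 1.1 falls short of Yablonskii's excess by a factor of order $\sqrt n$. We can remove this factor under a hypothesis on certificates. A **certificate** of an accepted input is a subtree that contains the root, both children of each of its $\wedge$-nodes, and exactly one child of each of its $\vee$-nodes, and whose nodes are all true on that input. Certificates of rejected inputs are defined dually. The **length** of a certificate is its number of leaves. In a formula for parity every certificate has length at least $n$, with equality in Yablonskii's formulae.

**Theorem 1.3.** *There is a constant $c>0$ with the following property. Suppose a formula for parity has $L$ leaves, and that certificates can be chosen for its $2^n$ inputs with average length $n+t$. Then*

$$L-n^2+nt\ \ge\ c\,n\,\Delta(n).$$

Thus Yablonskii's excess is optimal up to a constant factor among formulae with $t\le c\Delta(n)/2$.

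The two theorems share one proof, organised as follows.

1. In Section 2 we read a formula as a dissection of an $n\times n$ square into rectangles, one for each leaf. The excess measures how far these are from unit squares.
2. In Section 3 we test each subformula on pairs of inputs at distance three, and show that most subformulae pass. This is the only step that loses a factor $\sqrt n$.
3. In Section 4 we deduce that most subformulae have one of five aspect ratios, up to a small fixed error.
4. In Section 5 we show that these errors do not accumulate over the levels of the formula. Most leaves therefore have side close to $n/2^k$ for a single $k$, which forces $n$ to be close to $2^k$.

### 1.3 Related Work

**Exact results for parity.** Rychkov's bounds give $L(5)=28$ and $L(7)=52$. Cherukhin proved $L(6)=40$ with the help of a computer, and Rychkov later gave another proof [12]. Tarui [15] showed that the smallest formulae for $n=2^k$ are essentially unique. Rychkov [13] described the smallest formulae for $n=3$, $5$ and $2^k$ through the partitions they induce on the edges of the cube. These works are the closest to ours, and Section 4 can be read as a robust counterpart of their structural results.

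**Rectangle methods.** The correspondence between formulae and partitions into rectangles is due to Rychkov [10] and to Karchmer and Wigderson [6]. Our notion of waste is the linear form of Khrapchenko's count, which appears in the linear programming bound of Karchmer, Kushilevitz and Nisan [5]. Hrubeš, Jukna, Kulikov and Pudlák [4] study the limits of such measures.

**Dissections and local tests.** The link between electrical networks and dissections of rectangles is due to Brooks, Smith, Stone and Tutte [2]. Our use of a parity condition on four points is in the spirit of the linearity test of Blum, Luby and Rubinfeld [1].

## 2. Formulae as dissections

Fix a formula for parity with $L$ leaves, and put $W=L-n^2$. Fix a certificate for every input, and let $n+t$ be their average length. A node counts as lying below itself, and $L_v$ is the number of leaves below $v$.

### 2.1 Rectangles

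For a node $v$, let $A_v$ be the set of odd inputs and $B_v$ the set of even inputs whose certificates contain $v$. The children of a $\vee$-node partition $A_v$ and inherit $B_v$. The children of a $\wedge$-node partition $B_v$ and inherit $A_v$. Hence the rectangles $A_\ell\times B_\ell$ of the leaves below $v$ partition $A_v\times B_v$.

The **direction** of a leaf is the index of its variable. Every pair in the rectangle of a leaf differs in that direction. We use only these properties, which are symmetric in $A$ and $B$.

Write $z^i$ for $z$ with bit $i$ flipped, and $z^{ij}=(z^i)^j$, so that $z^{ii}=z$. An **edge** of $v$ is a pair $(x,x^i)\in A_v\times B_v$. An **incidence** is a pair $(z,\ell)$, where $\ell$ is a leaf and $z\in A_\ell\cup B_\ell$. It is **live** if $z$ is an endpoint of an edge of $\ell$, and **dead** otherwise.

The **mass** of a finite set is $n/2^{n-1}$ times its cardinality. Let $a_v$, $b_v$ and $e_v$ be the masses of $A_v$, of $B_v$ and of the set of edges of $v$. We call $a_v$ the **height**, $b_v$ the **width** and $a_vb_v$ the **area** of $v$. The root has $a=b=n$ and $e=n^2$. At a leaf, $e_\ell\le\min(a_\ell,b_\ell)$. The dead incidences have total mass

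$$\sum_\ell(a_\ell+b_\ell-2e_\ell)=2nt. \tag{1}$$

The formula thus cuts an $n\times n$ square horizontally at each $\vee$ and vertically at each $\wedge$. The **ratio** $b_v/a_v$ is a real-valued interpretation of the formula, in which $\wedge$ is the sum and $\vee$ is the harmonic sum.

### 2.2 Waste

**Definition 2.1.** The **waste** of a node is $w_v=L_v+a_vb_v-2e_v$. A leaf is **tame** if $w_\ell\le1/4$, and **wild** otherwise.

The waste of a node is the sum of the wastes of its leaves, and the waste of the root is $W$. At a leaf,

$$w_\ell=(1-e_\ell)^2+(a_\ell b_\ell-e_\ell^2). \tag{2}$$

Both terms are nonnegative, which proves Khrapchenko's bound.

**Example 2.2.** Yablonskii's formula for $n=3$ cuts the $3\times3$ square into two squares of side $3/2$ and eight of side $3/4$. Its waste is $2\cdot\frac14+8\cdot\frac1{16}=1$.

**Lemma 2.3.**

1. *Every node satisfies $|\sqrt{a_vb_v}-\sqrt{L_v}|\le\sqrt{w_v}$. In particular, $a_vb_v\le2L_v+2w_v$ and $L_v\le2a_vb_v+2w_v$.*
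2. *A tame leaf satisfies $(a_\ell-e_\ell)+(b_\ell-e_\ell)\le2w_\ell$.*
3. *A wild leaf satisfies $\sqrt{a_\ell b_\ell}\le6w_\ell$.*

*Proof.* By Cauchy–Schwarz, $e_v\le\sum_\ell\sqrt{a_\ell b_\ell}\le\sqrt{L_va_vb_v}$, where the sum is over the leaves below $v$. This gives the first claim. A tame leaf has $e_\ell\ge1/2$ by (2), and $w_\ell\ge a_\ell b_\ell-e_\ell^2\ge e_\ell(a_\ell+b_\ell-2e_\ell)$. A wild leaf has $\sqrt{a_\ell b_\ell}\le1+\sqrt{w_\ell}\le6w_\ell$. ∎

### 2.3 Efficient nodes

A node is **$\varepsilon$-efficient** if $w_v\le\varepsilon L_v$.

**Notation 2.4.** A statement about an *$o(1)$-efficient node* refers to an arbitrary sequence of formulae, with $n$ allowed to vary, and of nodes $v$ with $w_v/L_v\to0$. Such a statement is equivalent to its uniform $\varepsilon$–$\delta$ form. We write *w.h.p.* for "with probability $1-o(1)$", and *almost all* for "all but a fraction $o(1)$". We do not assume that heights or widths tend to infinity.

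When $v$ is understood we drop the subscript and put $N=|A|\,b=|B|\,a$. We write $S(z)$ for the set of directions of the edges of $v$ at $z$.

**Lemma 2.5 (Degrees).** *Let $v$ be $o(1)$-efficient. Then $ab\sim L_v$ and $a,b\ge1-o(1)$. Moreover, almost all points of $A$ and almost all points of $B$ can be designated **regular**, in such a way that*

1. *$|S(x)|\sim b$ and $|S(y)|\sim a$, uniformly over regular $x\in A$ and $y\in B$;*
2. *only $o(N)$ edges of $v$ have an irregular endpoint.*

*Proof.* See Appendix A. ∎

Since $ab\sim L_v$, a set of mass $O(w_v)$ has $o(N)$ elements.

## 3. Probes

Counting edges does not rule out a dissection of the $n\times n$ square into $n^2$ unit squares. To go further, we look at pairs at distance three.

**Definition 3.1.** Let $b_v\ge a_v$. A **probe** of $v$ is a tuple $(x,i,j,k)$ with **base** $x\in A_v$ and $i,j,k\in S(x)$. It **leaks** if $x^{ijk}\notin B_v$. In a **random probe**, $x$ is uniform in $A_v$, and $i,j,k$ are independent and uniform in $S(x)$. The outcome $S(x)=\varnothing$ counts as a leak. If $a_v>b_v$, we exchange the roles of $A$ and $B$.

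A node is **$\varepsilon$-good** if it is $\varepsilon$-efficient and a random probe leaks with probability at most $\varepsilon$.

A probe with a repeated direction never leaks. In an $o(1)$-efficient node, a set of probes with regular bases has probability $o(1)$ exactly when it has $o(|A|b^3)$ elements. The analogous statement holds for tuples with fewer directions.

We need to know that probes do not concentrate on a few endpoints.

**Lemma 3.2 (Congestion).** *Let $v$ be $o(1)$-efficient, with $b\ge a$. There is a set $\mathcal N$ of triples $(x,j,k)$, with $x\in A$ regular and $j,k\in S(x)$, such that:*

1. *$\mathcal N$ is symmetric in $j$ and $k$, and contains a random triple w.h.p.;*
2. *if $(x,j,k)\in\mathcal N$ and $x^{jk}\in A$, then $x^{jk}$ is regular;*
3. *each point of $\{0,1\}^n$ equals $x^{jk}$ for at most $16b^2$ triples in $\mathcal N$.*

*Proof.* See Appendix B. ∎

In particular, $x^{jk}$ avoids any prescribed set of $o(|A|)$ points w.h.p. We call a probe **spread** if $(x,i,j)$, $(x,i,k)$ and $(x,j,k)$ all lie in $\mathcal N$.

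For the rest of the paper, put

$$K=\min\bigl(\sqrt n\,W,\ W+nt\bigr),$$

and note that $W\le K$.

**Proposition 3.3.** *For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that the leaves lying below some node that is not $\varepsilon$-good have total area at most $C_\varepsilon K$.*

*Proof.* By Lemmas 2.5 and 3.2, we can choose $0<\delta\le\varepsilon$ with the following property. In every $\delta$-efficient node with $b\ge a$, a random probe is spread with probability at least $1-\varepsilon/2$, and the regular points of $A$ have $b/2\le|S(x)|\le2b$.

Consider the maximal nodes that fail to be both $\delta$-efficient and $\varepsilon$-good. Those that are not $\delta$-efficient have $a_vb_v\le4w_v/\delta$ by Lemma 2.3, so their total area is at most $4W/\delta$. The others leak with probability greater than $\varepsilon$. By symmetry, it suffices to bound the area of the set $\mathcal C$ of those among them with $b_v\ge a_v$.

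Suppose that we **mark** some pairs $(x,i)$ with $x$ odd, and **block** some pairs $(y,i)$ with $y$ even, subject to the following condition.

> $(\ast)$ If a leaf $\ell$ has direction $i$, $(x,y)\in A_\ell\times B_\ell$, and $(x,\ell)$ is dead, then $(x,i)$ is marked or $(y,i)$ is blocked.

Let $\gamma$ be the mass of the marked pairs, $\beta_i$ the mass of the blocked pairs in direction $i$, and $m_i$ the number of leaves of direction $i$.

A node $v\in\mathcal C$ has at least $\varepsilon|A|b^3/16$ spread probes that leak. For such a probe, the pair $(x,x^{ijk})$ lies in a leaf $\ell$ that is not below $v$. The direction of $\ell$ is one of $i,j,k$, and at the cost of a factor $3$ we may assume it is $i$. The edge $(x,x^i)$ belongs to $v$, so $(x,\ell)$ is dead. Hence $(x,i)$ is marked or $(x^{ijk},i)$ is blocked.

A marked pair accounts for at most $4b^2$ of these probes. A blocked pair $(y,i)$ determines $x^{jk}=y^i$, so it accounts for at most $16b^2$. Therefore

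$$\varepsilon\,a_vb_v\le768\Bigl(\gamma_v+\sum_{i\in I_v}\beta_i\Bigr),$$

where $\gamma_v$ is the mass of the marked pairs $(x,i)$ for which $(x,x^i)$ is an edge of $v$, and $I_v$ is the set of directions of the leaves below $v$. Distinct nodes of $\mathcal C$ share no edge and no leaf. Summing over $\mathcal C$ gives

$$\varepsilon\sum_{v\in\mathcal C}a_vb_v\le768\Bigl(\gamma+\sum_im_i\beta_i\Bigr). \tag{3}$$

We now satisfy $(\ast)$ in two ways.

*First choice.* Mark $(x,i)$ whenever $x$ has a dead incidence with a leaf of direction $i$, and block nothing. Then $\gamma\le2nt$ by (1).

*Second choice.* The leaves of direction $i$ contain edges of total mass $n$, so their total waste is at least $m_i-2n$. There are therefore at most $W/(2n)$ directions with $m_i>4n$. Mark all pairs in these directions, which has mass at most $W/2$. For a leaf $\ell$ of any other direction $i$, proceed as follows.

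- If $\ell$ is wild and $a_\ell>nb_\ell$, block $(y,i)$ for all $y\in B_\ell$. This has mass $b_\ell\le\sqrt{a_\ell b_\ell/n}\le6w_\ell/\sqrt n$.
- Otherwise, mark $(x,i)$ for every odd $x$ such that $(x,\ell)$ is dead. This has mass at most $2w_\ell$ if $\ell$ is tame, and at most $a_\ell\le\sqrt{na_\ell b_\ell}\le6\sqrt n\,w_\ell$ if $\ell$ is wild.

Then $\gamma\le7\sqrt n\,W$ and $\sum_im_i\beta_i\le24\sqrt n\,W$.

Using the better of the two choices in (3) completes the proof. ∎

## 4. Dominoes

We now determine the possible shapes of good nodes. The source of all the constraints is a parity condition on three-dimensional subcubes.

### 4.1 Antipodal pairs

Given a probe $(x,i,j,k)$, write $\bar z=z^{ijk}$, and let $Q$ be the list $(x,x^{ij},x^{ik},x^{jk})$.

**Lemma 4.1 (Evenness).** *Let $v$ be $o(1)$-good, with $b\ge a$. W.h.p., a random probe has the following properties:*

1. *$\bar z\in B$ for every entry $z$ of $Q$;*
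2. *for every node $u$ below $v$, the number of entries $z$ of $Q$ with $(z,\bar z)\in A_u\times B_u$ is even.*

*Proof.* The first property says exactly that the probe does not leak.

Call a probe **sound** if it does not leak and both $(x,\ell)$ and $(\bar x,\ell)$ are live, where $\ell$ is the leaf containing $(x,\bar x)$. Call an incidence **faulty** if it is a dead incidence of a tame leaf, or if it lies on the smaller side of a wild leaf, with ties broken arbitrarily. By Lemma 2.3, the faulty incidences below $v$ have mass at most $6w_v$, so there are $o(N)$ of them.

If a probe does not leak and is not sound, then $(x,\ell)$ or $(\bar x,\ell)$ is faulty. The direction of $\ell$ is one of $i,j,k$. By Lemmas 2.5 and 3.2, each faulty incidence therefore accounts for $O(b^2)$ spread probes. It follows that a random probe is sound w.h.p.

If $(x,i,j,k)$ is spread and does not leak, then $(z,i,j,k)$ is a probe with regular base for every entry $z$ of $Q$ that lies in $A$. The map $(x,i,j,k)\mapsto(x^{jk},i,j,k)$ is injective, as are its two analogues. Only $o(|A|b^3)$ probes with regular base are unsound. So w.h.p. all the probes $(z,i,j,k)$ with $z\in Q\cap A$ are sound. Assume that they are.

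If two of $i,j,k$ coincide, then every point occurs in $Q$ an even number of times, and we are done. Otherwise, take $z\in Q\cap A$. Let $\ell$ be the leaf containing $(z,\bar z)$, and let $h\in\{i,j,k\}$ be its direction. Soundness gives $z'=\bar z^{\,h}\in A_\ell$ and $\bar{z'}=z^h\in B_\ell$. Thus $z'$ is another element of $Q\cap A$, and $(z',\bar{z'})$ lies in the same leaf $\ell$. The map $z\mapsto z'$ is therefore an involution of $Q\cap A$ without fixed points, and it preserves the leaf of the antipodal pair. This proves the second property. ∎

### 4.2 Long rectangles

A good node is a **domino** if its longer side is at least $1.6$ times its shorter side. The next result justifies the name.

**Proposition 4.2.** *Let $v$ be $o(1)$-good, with $b\ge1.6\,a$.*

1. *We have $b\sim2a$.*
2. *If $u$ is an $o(1)$-efficient node below $v$ with $a_u\sim a$, then $2b_u/a$ is within $o(1)$ of an integer.*

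*Proof.* Say that $j,k\in S(x)$ are **linked** if $x^{jk}\in A$. The directions linked to $j$ form the set $S(x)\cap S(x^j)$.

By Lemma 4.1 with $u=v$, w.h.p. $j$ and $k$ are linked if and only if both or neither are linked to $i$. For each $x$, fix the direction $i$ for which this fails least often. Split $S(x)$ into the part $P_1(x)$ of directions linked to $i$ and the remaining part $P_2(x)$. Then, for a random triple $(x,j,k)$, w.h.p. $j$ and $k$ are linked exactly when they lie in the same part. Consequently, almost all edges $(x,x^j)$ satisfy

$$|S(x)\cap S(x^j)|=|P(x,j)|+o(b), \tag{4}$$

where $P(x,j)$ is the part containing $j$.

*Proof of the first claim.* For almost all edges, the left side of (4) is at most $|S(x^j)|\sim a$. For almost all $x$, the larger part contains the direction of such an edge, so it has at most $a+o(b)$ elements. It follows that $b\le(2+o(1))a$, and that the smaller part has at least $b-a-o(b)\ge(0.6-o(1))a$ elements. By (4), almost all edges $(x,y)$ satisfy

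$$|S(x)\cap S(y)|\ge0.55\,|S(y)|.$$

Now choose $y$ uniformly in $B$, and $j,k$ independently and uniformly in $S(y)$. W.h.p. the set $S(y)\cap S(y^j)\cap S(y^k)$ has at least $0.1\,|S(y)|$ elements, and at least $0.05\,a$ of its elements $i$ have $y^i$ regular. For each such $i$, the tuple $(y^i,i,j,k)$ is a probe, and it leaks unless $y^{jk}\in B$.

The probe determines $(y,i,j,k)$, and only $o(|A|b^3)=o(|B|a^3)$ probes with regular base leak. Hence $y^{jk}\in B$ w.h.p., that is, $k\in S(y^j)$. So $|S(x)\cap S(y)|\sim a$ for almost all edges. For almost all $x$, both parts have size $\Theta(b)$, so (4) applies to an edge in each of them. Thus

$$|P_1(x)|\sim|P_2(x)|\sim a\qquad\text{for almost all }x\in A, \tag{5}$$

and $b\sim2a$.

*Proof of the second claim.* For $y\in B$, put $\sigma(y)=1$ if $y\in B_u$, and $\sigma(y)=-1$ otherwise. Almost all points of $A$ lie in $A_u$. By Lemma 2.5, applied to $u$ and to $v$, almost all $x\in A$ satisfy

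$$\sum_{i\in S(x)}\sigma(x^i)=2b_u-b+o(b). \tag{6}$$

Fix $r\in\{1,2\}$, and let $s_r(x)$ be the mean of $\sigma(x^i)$ over $i\in P_r(x)$. Take a random probe conditioned on $j,k\in P_r(x)$. By (5), this condition has probability $1/4+o(1)$. Put $x'=x^{jk}$. By Lemma 3.2, w.h.p. $x'$ is a regular point of $A$ satisfying (6), and $Q\cap A\subseteq A_u$.

If $i\in P_r(x)$, then w.h.p. all four entries of $Q$ lie in $A$. If $i\notin P_r(x)$, then w.h.p. only the entries $x$ and $x'$ do. Lemma 4.1 therefore gives, w.h.p., $i\in S(x')$ and

$$\sigma\bigl((x')^i\bigr)=\begin{cases}\sigma(x^i)\,\sigma(x^j)\,\sigma(x^k)&\text{if }i\in P_r(x),\\ \sigma(x^i)&\text{otherwise.}\end{cases}$$

In particular, w.h.p. $S(x)$ and $S(x')$ differ in $o(b)$ elements. Subtracting (6) at $x'$ from (6) at $x$, we find that w.h.p.

$$\bigl(1-\sigma(x^j)\sigma(x^k)\bigr)\,s_r(x)=o(1).$$

Averaging over $j$ and $k$ gives $(1-s_r(x)^2)\,s_r(x)=o(1)$ for almost all $x$. So $s_1(x)$ and $s_2(x)$ are within $o(1)$ of integers. By (5) and (6), $2b_u/a=2+s_1(x)+s_2(x)+o(1)$. ∎

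### 4.3 Five shapes

Let

$$R=\{\tfrac12,\ \tfrac23,\ 1,\ \tfrac32,\ 2\}.$$

**Proposition 4.3.** *For every $\eta>0$ there is a constant $C_\eta$ for which the following holds. There is a set $\mathcal S$ of nodes, closed under taking ancestors, such that:*

1. *every $v\in\mathcal S$ is $\eta$-efficient, and $b_v/a_v$ is within $\eta$ of an element of $R$;*
2. *the leaves outside $\mathcal S$ have total area at most $C_\eta K$.*

*Proof.* Let $\varepsilon\le\eta$ be small. Call a leaf **spoiled** if it lies below a node that is not $\varepsilon$-good. Put $u$ in $\mathcal S$ if every node on the path from the root to $u$ is $\varepsilon$-good and has at most a fraction $\varepsilon$ of its area in spoiled leaves.

Every maximal node outside $\mathcal S$ has at least a fraction $\varepsilon$ of its area spoiled. So the second claim follows from Proposition 3.3. It remains to show that, as $\varepsilon\to0$, every $u\in\mathcal S$ has ratio within $o(1)$ of $R$.

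By Proposition 4.2, every good node has ratio between $1/2-o(1)$ and $2+o(1)$. Call a node strictly before $u$ on its path **major** if both of its children are good. We use the following observation twice. If a major node has ratio $1+o(1)$, then each child receives a fraction $1/2+o(1)$ of the side that is cut, so both children are dominoes.

Suppose first that the path to $u$ contains no domino. Up to the first major node, the path loses only spoiled area, so both sides remain $(1-o(1))n$. By the observation, there is no major node. Hence $u$ has ratio $1+o(1)$.

Otherwise, let $v$ be the last domino on the path. By symmetry we may assume $b_v\sim2a_v$. Let $u'$ be the first major $\vee$-node on the path from $v$ to $u$, or $u$ itself if there is none.

Each $\vee$-node $q$ that the path passes through from $v$ before reaching $u'$ reduces the height by some amount $d_q$. In doing so, it cuts off spoiled area $d_qb_q\ge d_qa_q/3$. Therefore

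$$a_v^2-a_{u'}^2\le2\sum_qd_qa_q\le6\varepsilon\,a_vb_v=o(a_v^2).$$

By Proposition 4.2, the ratio of $u'$ is within $o(1)$ of $\{\frac12,1,\frac32,2\}$. If $u'=u$, we are done.

If not, $u'$ is a major $\vee$-node. Both of its children have height at least $(1/2-o(1))b_{u'}$, so its ratio is at most $1+o(1)$. In particular $u'\ne v$, so $u'$ is not a domino, and its ratio is $1+o(1)$. By the observation, the next node on the path is a domino. This contradicts the choice of $v$. ∎

## 5. From shapes to powers of two

If the ratios in Proposition 4.3 were exact, every square in the dissection would have side $n/2^k$ for some $k$. They are only approximate, and an error $\eta$ at each of $\log n$ levels could in principle produce any side length. We exclude this by showing that the errors in height and in width are uncorrelated, so they cannot cancel in the ratio.

**Theorem 5.1.** *There is an absolute constant $c>0$ such that $K\ge c\,n\,\Delta(n)$.*

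*Proof.* Put $\theta=K/n^2$. We show that $\Delta(n)=O(\theta n)$. Since $\Delta(n)\le n$, we may assume that $\theta$ is smaller than any fixed positive constant.

Take $\mathcal S$ from Proposition 4.3 with $\eta=10^{-6}$. As $\theta$ is small, $\mathcal S$ contains the root. For $v\in\mathcal S$, let $r_v$ be the element of $R$ nearest to $b_v/a_v$.

*Nominal sides.* Starting from $(n,n)$ at the root, we assign nominal sides $(\bar a_v,\bar b_v)$ from the top down. Put $U_v=\bar a_v/a_v$ and $V_v=\bar b_v/b_v$, with $0/0=0$. We stop at a node $v\in\mathcal S$ for the first of the following reasons that applies.

- **(S1)** $|U_v-1|>1/10$.
- **(S2)** Some child of $v$ lies outside $\mathcal S$ and has at least $1/100$ of the area of $v$.
- **(S3)** $v$ is a leaf.

Suppose that none applies and that $v$ is a $\wedge$-node. The case of a $\vee$-node is symmetric, since $R$ is closed under inversion. Both children receive the nominal height $\bar a_v$.

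If both children $v_1,v_2$ lie in $\mathcal S$, then $r_{v_1}+r_{v_2}=r_v$. Indeed, the true ratios add, and the elements of $R$ are multiples of $1/6$. We set $\bar b_{v_i}=r_{v_i}\bar a_v$.

Otherwise, one child lies in $\mathcal S$ and has more than $99/100$ of the area of $v$, so its rounded ratio is again $r_v$. It receives the nominal width $\bar b_v$. The other child receives the nominal width $0$, and we stop there. We call this reason **(S4)**.

At every node of $\mathcal S$ that we reach, $\bar b_v/\bar a_v=r_v$. Moreover, the shorter nominal side has the form $n/2^k$. This follows by induction, because the only ways to write an element of $R$ as a sum of two elements of $R$ are

$$1=\tfrac12+\tfrac12,\qquad \tfrac32=\tfrac12+1,\qquad 2=1+1=\tfrac12+\tfrac32 .$$

At these nodes we also have $|V_v/U_v-1|\le3\eta$. A child inherits one of $U,V$ from its parent, at which (S1) fails. Hence $0\le U,V\le2$ at every node that we reach.

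*The errors are uncorrelated.* The nodes at which we stop partition the square. Choose one of them with probability $a_vb_v/n^2$. Each of the four products $ab$, $\bar ab$, $a\bar b$ and $\bar a\bar b$ is additive at every step of the construction. Therefore $\mathbb EU=\mathbb EV=\mathbb E[UV]=1$, and so

$$\mathbb E(U-1)^2+\mathbb E(V-1)^2=\mathbb E(U-V)^2. \tag{7}$$

We bound the right side of (7) according to the reason for stopping.

- Reasons (S2) and (S4) have probability $O(\theta)$, by Proposition 4.3.
- Under (S1), we have $(U-V)^2\le36\eta^2$.
- Under (S3), the leaf has $w_\ell\le\eta$. By (2) and Lemma 2.3, $a_\ell,b_\ell\in[0.99,1.01]$ and $|a_\ell-b_\ell|\le2w_\ell$. Hence $r_\ell=1$ and $|U-V|\le3w_\ell$. These leaves contribute at most $W/n^2\le\theta$.

By Markov's inequality and (7),

$$\Pr[\mathrm{S1}]\le100\,\mathbb E(U-1)^2\le3600\,\eta^2\Pr[\mathrm{S1}]+O(\theta).$$

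Thus $\Pr[\mathrm{S1}]=O(\theta)$, and (S3) has probability $1-O(\theta)$.

*Counting leaves.* A leaf of type (S3) is nominally a square, of side $n/2^k=U_\ell a_\ell\in[0.89,1.12]$. This interval determines $k$, so all these leaves have the same nominal side $s=n/2^k$.

The other leaves have total area $O(\theta n^2)$ and total waste at most $W$. By Lemma 2.3, there are $O(\theta n^2)$ of them. So the number of leaves of type (S3) is $m=L-O(\theta n^2)=n^2(1+O(\theta))$.

Finally, the nominal areas of the stopping nodes sum to $n^2$, and $UV\le4$ at each of them. Hence $n^2=ms^2+O(\theta n^2)$. It follows that $s=1+O(\theta)$, and

$$\Delta(n)\le|n-2^k|=2^k|s-1|=O(\theta n).\qquad∎$$

*Proof of Theorems 1.1 and 1.3.* By the definition of $K$, Theorem 5.1 gives both $\sqrt n\,W\ge cn\Delta(n)$ and $W+nt\ge cn\Delta(n)$. ∎

*Proof of Corollary 1.2.* Take $c'=c/10$. For large $k$ and $n$ in the stated range, we have $\Delta(n)\ge2^k/3$ and $n^2\ge2^{2k+1}-3c'2^{3k/2}$. Theorem 1.1 gives $L(n)>2^{2k+1}$, so $D(n)\ge2k+2$. The balanced formula has depth $2k+2$, and $\lceil2\log_2n\rceil=2k+1$. ∎

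## 6. Conclusions and future work

We have shown that

$$c\sqrt n\,\Delta(n)\ \le\ L(n)-n^2\ \le\ n\,\Delta(n),$$

and that Khrapchenko's depth bound for parity fails to be exact infinitely often. We have not tried to compute $c$.

It remains open whether Yablonskii's formulae are optimal, and even whether $L(n)/n^2$ tends to $1$. For the latter question, the only obstacle in our proof is Proposition 3.3. A leaf with a very long and thin rectangle can have little waste while lying in the certificates of many inputs, and such leaves could absorb the leaking probes of many different subformulae. A bound $C_\varepsilon W$ in that proposition would give $L(n)-n^2=\Theta(n\Delta(n))$ with no other change. In the other direction, Theorem 1.3 shows that formulae of size $(1+o(1))n^2$ for $n=3\cdot2^k$ would need certificates of average length $(1+\Omega(1))n$.

## Appendix A. Proof of the degree lemma (Lemma 2.5)

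Lemma 2.3 gives $ab\sim L_v$. Put $\tau=\sqrt{w_v/L_v}$, and call a leaf below $v$ **unit** if $w_\ell\le\tau$. By (2) and Lemma 2.3, the numbers $a_\ell,b_\ell,e_\ell$ are $1+o(1)$, uniformly over unit leaves.

There are at most $\tau L_v$ other leaves below $v$. Since $e_\ell\le2+w_\ell$, their edges have total mass $o(L_v)$, so there are $o(N)$ such edges. At least one leaf is unit, and hence $a,b\ge1-o(1)$.

For $x\in A$, let $d(x)$ be the number of edges at $x$ that lie in unit leaves. The sets $B_\ell$, over the leaves $\ell$ below $v$ with $x\in A_\ell$, partition $B$. Each leaf contains at most one edge at $x$. Therefore $d(x)\le(1+o(1))b$ for every $x\in A$.

The edges in unit leaves have total mass $(1+o(1))ab$, so the mean of $d$ over $A$ is $(1+o(1))b$. Together with the pointwise bound, this gives $\sum_x|d(x)-b|=o(N)$. Adding back the other edges,

$$\sum_{x\in A}\bigl||S(x)|-b\bigr|=\rho N\qquad\text{for some }\rho=o(1).$$

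Call $x$ regular if $\bigl||S(x)|-b\bigr|\le\sqrt\rho\,b$. There are at most $\sqrt\rho\,|A|$ irregular points, and they carry at most $(\sqrt\rho+\rho)N$ edges. The argument for $B$ is symmetric. ∎

## Appendix B. Proof of the congestion lemma (Lemma 3.2)

All leaves in this proof lie below $v$. For $x\in A$ and $y\in B$, define

$$H(x)=\{\text{directions of leaves }\ell\text{ with }x\in A_\ell\text{ and }a_\ell<\tfrac12\},$$

$$T(y)=\{\text{directions of leaves }\ell\text{ with }y\in B_\ell\text{ and }a_\ell\ge\tfrac12\}.$$

By considering the leaf that contains $(x,y)$, we see that

$$x\text{ and }y\text{ differ in some direction of }H(x)\cup T(y). \tag{8}$$

The heights of the leaves containing $y$ sum to $a$, so $|T(y)|\le2a$. A leaf with $a_\ell<1/2$ is wild by (2), so it has $a_\ell\le2w_\ell$. A leaf with $a_\ell\ge1/2$ has $b_\ell-e_\ell\le2(a_\ell b_\ell-e_\ell^2)\le2w_\ell$, and every direction in $T(y)\setminus S(y)$ comes from a dead incidence of $y$ with such a leaf. Hence

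$$\sum_{x\in A}|H(x)|=o(N),\qquad\sum_{y\in B}|T(y)\setminus S(y)|=o(N). \tag{9}$$

Let $\mathcal N$ consist of the triples $(x,j,k)$, with $x\in A$ and $j,k\in S(x)$, that satisfy both of the following conditions.

- **(a)** The points $x$, $x^j$ and $x^k$ are regular, $|H(x)|\le b$, and $j,k\notin H(x)$.
- **(b)** Either $x^{jk}$ is a regular point of $A$, or else $x^{jk}\notin A$, $k\notin T(x^j)$ and $j\notin T(x^k)$.

This set is symmetric in $j$ and $k$, and the second claim of the lemma is immediate.

*The first claim.* Condition (a) holds w.h.p., by Lemma 2.5 and (9). Suppose that (a) holds and (b) fails. After possibly exchanging $j$ and $k$, the regular point $y=x^j$ satisfies one of two conditions: either $k\in T(y)\setminus S(y)$, or $(y^k,y)$ is an edge of $v$ with an irregular endpoint. There are $o(N)$ such pairs $(y,k)$. Each has at most $2a\le2b$ choices of $j\in S(y)$. This gives $o(|A|b^2)$ triples, as required.

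*The third claim.* Fix a point $z$. Suppose first that $z$ is a regular point of $A$. A triple of $\mathcal N$ with $x^{jk}=z$ is determined by $k\in S(z)$ and $j\in S(z^k)$, where $z^k=x^j$ is regular. So there are at most $4ab$ such triples.

Otherwise, every such triple has $j\ne k$ and satisfies the second alternative in (b). Let $G$ be the graph on directions in which $j$ and $k$ are adjacent when $(z^{jk},j,k)\in\mathcal N$, with isolated vertices removed. Let $p$ and $q$ be its numbers of vertices and edges.

For a vertex $h$ of $G$, the point $z^h$ is a regular point of $B$, and $h\notin T(z^h)$. The neighbours of $h$ lie in $S(z^h)$, so $h$ has degree at most $2a$.

Take a vertex $h$ and an edge $\{j,k\}$ of $G$ that does not contain $h$. The points $x=z^{jk}\in A$ and $y=z^h\in B$ differ exactly in the directions $h,j,k$. We have $j,k\notin H(x)$ and $h\notin T(y)$. By (8), either $h\in H(x)$, or $\{j,k\}$ meets $T(y)$.

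For a given edge, at most $b$ vertices are of the first kind, and two more lie on the edge. For a given vertex, at most $4a^2$ edges are of the second kind. Counting all pairs of a vertex and an edge gives

$$pq\le q(b+2)+4a^2p.$$

If $p\ge2(b+2)$, then $q\le8a^2$. If not, then $q\le pa\le2a(b+2)$. Since $a\le b$ and $b\ge1-o(1)$, in both cases $q\le8b^2$. Each edge of $G$ corresponds to two triples, so there are at most $16b^2$ triples. ∎
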